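\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Values of Misiurewicz polynomials]{Values of Misiurewicz polynomials by elementary divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37P15, 11R09, 11R27}

\begin{abstract}
Let $c_0$ be a parameter for which $0$ is strictly preperiodic under $z^d+c_0$.
For $d$ a prime power, Benedetto and Goksel determined the ideals generated by the
points of the critical orbit, and by the values at $c_0$ of Misiurewicz polynomials
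of a different tail length. We give a short, self-contained proof of both theorems.
It uses only divisibility of algebraic integers, with no $p$-adic dynamics or Newton polygons.
It also shows that two of the three parts of their theorem on Misiurewicz polynomials
hold in every degree $d\geq 2$. The remaining part fails for $d=6$.
\end{abstract}

\maketitle

\section{Introduction}
Let $d\geq 2$ be an integer, let $f(z):=f_{d,c}(z):=z^d+c$, and write $f^i$ for the $i$-th
iterate of $f$ in the variable $z$. The orbit of the critical point $0$ is described by
the polynomials $a_i:=f^i(0)\in\ZZ[c]$, which satisfy
\[ a_0=0 \quad\text{and}\quad a_{i+1}=a_i^d+c. \]
Given $c_0\in\CC$, the map $f_{d,c_0}$ has \emph{exact type} $(m,n)$ if $a_m(c_0)$ is the first
periodic point in this orbit, and its exact period is $n$. If $m>0$, then $c_0$ is a
\emph{Misiurewicz parameter}. In that case $a_{m+n-1}(c_0)$ and $a_{m-1}(c_0)$
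are distinct and have equal $d$-th powers. Hence both are nonzero, so that $m\geq 2$, and
\begin{equation}
\label{eq:zeta}
a_{m+n-1}(c_0)=\zeta a_{m-1}(c_0)
\end{equation}
for a $d$-th root of unity $\zeta\neq 1$. The parameters with given $m$, $n$, and $\zeta$ are the
roots of the \emph{Misiurewicz polynomial}
\begin{equation}
\label{eq:Gdef}
G_{d,m,n}^{\zeta}:= \prod_{k|n} \big( a_{m+k-1} - \zeta a_{m-1}\big)^{\mu(n/k)}
\cdot \begin{cases}
\prod_{k|n} a_{k}^{-\mu(n/k)} & \text{ if } n\mid m-1,\\
1 & \text{ if } n \nmid m-1,
\end{cases}
\end{equation}
where $\mu$ is the M\"obius function. Any such $c_0$ is an algebraic integer, being a root
of the monic polynomial $a_{m+n}-a_m$, and the field $K:=\QQ(c_0)$ contains $\zeta$
by~\eqref{eq:zeta}. We write $\la x\ra:=x\calO_K$, and for $j\geq 2$ we set
\[ N_{j,n} := \begin{cases}
d^{j-1}-1 & \text{ if } n \mid j-1,\\
d^{j-1} & \text{ if } n \nmid j-1.
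\end{cases} \]

Goksel \cite[Theorem~1.3]{Gok19} showed that $a_i(c_0)$ is a unit when $n\nmid i$. He also
determined the other ideals $\la a_i(c_0)\ra$ when $d$ is prime, and deduced the
irreducibility of infinitely many Misiurewicz polynomials.
Benedetto and Goksel \cite[Theorem~1.4]{BG1} extended his formula to prime powers, as follows.

\begin{thm}
\label{thm:orbit}
Let $d$ be a power of a prime $p$. Let $f_{d,c_0}$ have exact type $(m,n)$ with $m>0$,
and let $p^{r+1}$ be the order of the root of unity $\zeta$ in~\eqref{eq:zeta}.
Then for all $i\geq 1$,
\[ \la a_i(c_0)\ra^{p^r(p-1)N_{m,n}} = \begin{cases}
\la p\ra & \text{ if } n\mid i,\\
\calO_K & \text{ if } n\nmid i.
\end{cases} \]
\end{thm}

Buff, Epstein, and Koch \cite{BEK19} obtained further irreducibility results by evaluating
Misiurewicz polynomials at parameters for which $0$ is periodic. This led Benedetto and Goksel
to ask when the value of a Misiurewicz polynomial at a Misiurewicz parameter is a unit.
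Their main theorem \cite[Theorem~1.8]{BG1} is the following statement, with $d$ assumed to be
a prime power in all three parts.

\begin{thm}
\label{thm:main}
Let $d,m,j\geq 2$ and $n,\ell\geq 1$, with $j\neq m$. Let $\zeta\neq 1$ be a $d$-th root of unity,
let $c_0$ be a root of $G_{d,m,n}^{\zeta}$, and let $K:=\QQ(c_0)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\ell\neq n$, we have $\la G_{d,j,\ell}^{\zeta}(c_0)\ra=\calO_K$.
\item For $j<m$ and $d$ a prime power, we have
$\la G_{d,j,n}^{\zeta}(c_0)\ra=\la a_n(c_0)\ra^{N_{j,n}}$.
\item For $j>m$, we have $\la G_{d,j,n}^{\zeta}(c_0)\ra=\la 1-\zeta\ra$.
\end{enumerate}
\end{thm}

The case $j=m$ is the subject of a conjecture studied in \cite{BG2,BG3}, and we do not consider it here.

In \cite{BG1}, Theorem~\ref{thm:orbit} is proved one place at a time, using attracting cycles in
non-archimedean dynamics and a Newton polygon computation. Theorem~\ref{thm:main} is then deduced by
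separate arguments for $j<m$ and $j>m$. The argument for $j<m$ takes a product over all nontrivial
$d$-th roots of unity, evaluates it using lemmas from \cite{BEK19} and \cite{Gok20}, and
compares its factors by further $p$-adic estimates.

In this paper, we derive both theorems from two short propositions.
The first, valid for every $d$, says that all the nonunit factors in each M\"obius product
generate the same ideal. It yields parts~(a) and~(c) at once. The second replaces the
$p$-adic analysis with one observation: for $1\leq i<m$, the difference $a_{i+n}(c_0)-a_i(c_0)$
divides $pa_n(c_0)$, and it is congruent to $a_n(c_0)^{d^i}$ modulo $pa_n(c_0)^2$.
Several individual steps have precedents, which are credited in Section~\ref{sec:roots}
and in Remarks~\ref{rem:credit} and~\ref{rem:credit2}. However, we quote only two textbook facts.
The first is that for $n,\ell\geq 1$,
\begin{equation}
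\label{eq:mobius}
\sum_{k\,:\; n|k,\; k|\ell}\mu(\ell/k)=\begin{cases}
1 & \text{ if } \ell=n,\\
0 & \text{ if } \ell\neq n.
\end{cases}
\end{equation}
The second is that a root of unity $\zeta$ of prime power order $p^{r+1}$ satisfies
\begin{equation}
\label{eq:cyclo}
\la 1-\zeta\ra^{p^r(p-1)}=\la p\ra .
\end{equation}

The paper is organized in three further sections. Section~\ref{sec:roots} verifies the known description
of the roots of $G_{d,m,n}^{\zeta}$, and a reader who grants that description may skip it.
Section~\ref{sec:global} contains the two propositions and the proof of Theorem~\ref{thm:orbit}.
Section~\ref{sec:values} contains the proof of Theorem~\ref{thm:main}, and an example showing
that part~(b) does not extend to all $d$.

\section{The roots of $G_{d,m,n}^{\zeta}$}
\label{sec:roots}
Fix $d\geq 2$ and a $d$-th root of unity $\zeta\neq 1$. For $i\geq 0$ and $k,\ell\geq 1$, define
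\[ B_{i,k}:=a_{i+k}-\zeta a_i = f^k(\zeta a_i)-\zeta a_i
\quad\text{and}\quad
P_{i,\ell}:=\prod_{k|\ell}B_{i,k}^{\mu(\ell/k)} . \]
The two expressions for $B_{i,k}$ agree because $f(\zeta z)=f(z)$.
Since $B_{0,k}=a_k$, definition~\eqref{eq:Gdef} reads
\begin{equation}
\label{eq:GP}
G_{d,j,\ell}^{\zeta}=\begin{cases}
P_{j-1,\ell}/P_{0,\ell} & \text{ if } \ell\mid j-1,\\
P_{j-1,\ell} & \text{ if } \ell\nmid j-1.
\end{cases}
\end{equation}
The next result is known; see \cite{HT15} and \cite[Sections~1 and~2]{BG1}.
Step~1 of its proof is Gleason's derivative argument, as extended by Epstein and Poonen
in the appendix to \cite{Epstein12}.

\begin{prop}
\label{prop:roots}
For $m\geq 2$ and $n\geq 1$, the rational function $G_{d,m,n}^{\zeta}$ is a monic polynomial over
$\ZZ[\zeta]$. Its roots are the parameters $c_0$ that satisfy~\eqref{eq:zeta} and for which
$f_{d,c_0}$ has exact type $(m,n)$.
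\end{prop}

\begin{proof}
\textbf{Step 1}. We show that the monic polynomial $B_{i,k}$ has simple roots.
Suppose it has a multiple root $\alpha$, which is necessarily an algebraic integer.
We have $a_{s+1}'=1+da_s^{d-1}a_s'$ for $s\geq 0$. Thus, modulo $d$, the derivative $B_{i,k}'$
is $1$ if $i=0$, and $1-\zeta$ if $i\geq 1$. It follows that $i\geq 1$ and that
$(1-\zeta)/d$ is a nonzero algebraic integer. All its conjugates have absolute value at most $2/d$,
so $d=2$ and $\zeta=-1$. Since $a_sa_s'\equiv a_s \pmod 2$ for all $s\geq 0$, we then have
\[ (B_{i,k}'/2)^2\equiv (1+a_{i+k-1}+a_{i-1})^2\equiv 1+B_{i,k} \pmod{2\ZZ[c]}. \]
Evaluating at $\alpha$ gives the contradiction $0\equiv 1\pmod 2$.

\medskip

\textbf{Step 2}. Let $c_0\in\CC$. By Step~1 and~\eqref{eq:mobius}, the order of $P_{i,n}$ at $c_0$
is $1$ if $\zeta a_i(c_0)$ is periodic of exact period $n$ under $f_{d,c_0}$, and $0$ otherwise.
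Put $x:=\zeta a_{m-1}(c_0)$. The conditions that $x=0$ and that $x$ has exact period $n$ hold together
precisely when $P_{0,n}(c_0)=0$ and $n\mid m-1$. By~\eqref{eq:GP}, therefore,
$G_{d,m,n}^{\zeta}$ is a polynomial, and it vanishes at $c_0$ if and only if $x$ is nonzero and
has exact period $n$. As $f_{d,c_0}(x)=a_m(c_0)$ and $f_{d,c_0}^n(x)=a_{m+n-1}(c_0)$, this says that
$a_m(c_0)$ has exact period $n$ and that $a_{m+n-1}(c_0)=\zeta a_{m-1}(c_0)\neq a_{m-1}(c_0)$,
which is the stated description. Lastly, a polynomial that is a quotient of monic polynomials over
$\ZZ[\zeta]$ is itself monic over $\ZZ[\zeta]$.
\end{proof}

\section{Global results}
\label{sec:global}
In this section, $f:=f_{d,c_0}$ has exact type $(m,n)$ with $m\geq 2$, and $\zeta$ is given
by~\eqref{eq:zeta}. We abbreviate $a_i(c_0)$ and $B_{i,k}(c_0)$ to $a_i$ and $B_{i,k}$.
Divisibility and congruences are taken in $\calO_K$, and $x\sim y$ means that $x$ is a unit times $y$.
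Because $f\in\calO_K[z]$, it preserves congruences; that is, $x-y$ divides $f^s(x)-f^s(y)$
for all $x,y\in\calO_K$ and $s\geq 0$.

\begin{prop}
\label{prop:factors}
Let $d\geq 2$ be arbitrary, and let $i\geq 0$ with $i\neq m-1$. Then $B_{i,n}\neq 0$, and for all $k\geq 1$,
\[ B_{i,k}\sim\begin{cases}
B_{i,n} & \text{ if } n\mid k,\\
1 & \text{ if } n\nmid k.
\end{cases} \]
\end{prop}

\begin{proof}
If $i\geq m$, then $B_{i,n}=(1-\zeta)a_i$, which is nonzero because $0$ is not periodic.
If $i\leq m-2$, then $B_{i,n}=0$ would give $a_{i+1+n}=a_{i+1}$, although $i+1<m$.

\medskip

\textbf{Case 1}: $n\mid k$. Put $x:=\zeta a_i$, and work modulo any ideal.
If $f^n(x)\equiv x$, then $f^k(x)\equiv x$. Conversely, if $f^k(x)\equiv x$, then $x$ is congruent
to $f^{mk}(x)=a_{i+mk}$, which is fixed by $f^n$, and so $f^n(x)\equiv x$.
Thus $B_{i,k}$ and $B_{i,n}$ belong to the same ideals.

\medskip

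\textbf{Case 2}: $n\nmid k$ and $i\geq m$. The points $x:=a_{i+k}$ and $y:=a_i$ are distinct
and fixed by $f^n$. Since $x^d-y^d=f(x)-f(y)$, we have
\[ (x-y)(x-\zeta y) \;\big|\; f(x)-f(y) \;\big|\; f^n(x)-f^n(y)=x-y. \]
Hence $B_{i,k}=x-\zeta y$ is a unit.

\medskip

\textbf{Case 3}: $n\nmid k$ and $i\leq m-2$. Work modulo $B_{i,k}$. Iterating $f$ on the congruence
$a_{i+k}\equiv\zeta a_i$ gives $a_{s+k}\equiv a_s$ for all $s\geq i+1$, and so for all $s\geq m-1$.
Put $t:=m-1+nk$. Then $a_{t+k}\equiv a_t\equiv a_{m-1}$, while
$a_t=a_{m+n-1}=\zeta a_{m-1}$. Therefore
\[ B_{t,k}=a_{t+k}-\zeta a_t\equiv a_t-\zeta a_{m-1}=0. \]
That is, $B_{i,k}$ divides $B_{t,k}$, which is a unit by Case~2.
\end{proof}

Taking $i=0$ in Proposition~\ref{prop:factors}, we see that $a_n\neq 0$, and that for $k\geq 1$,
\begin{equation}
\label{eq:ak}
a_k\sim a_n \ \text{ if } n\mid k, \qquad\text{and}\qquad a_k\sim 1 \ \text{ if } n\nmid k.
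\end{equation}
In particular,
\begin{equation}
\label{eq:N}
a_n^{d^{j-1}}/a_{j-1}\sim a_n^{N_{j,n}} \quad\text{for all } j\geq 2.
\end{equation}

\begin{prop}
\label{prop:diff}
Let $d$ be a power of a prime $p$, and set $\delta_i:=a_{i+n}-a_i$. Then
\[ \delta_i\sim a_n^{d^i} \ \text{ for } 1\leq i\leq m-1,
\qquad\text{and}\qquad 1-\zeta\sim a_n^{N_{m,n}}. \]
\end{prop}

\begin{proof}
Let $1\leq i\leq m-1$. Raising to the $d$-th power is additive modulo $p$, so by induction on $i$,
the polynomial $f^i(z)-a_i-z^{d^i}$ is divisible by $p$. It is also divisible by $z^2$, being a
polynomial in $z^d$ with no constant term. Substituting $z=a_n$ gives
\begin{equation}
\label{eq:frob}
\delta_i\equiv a_n^{d^i} \pmod{pa_n^2}.
\end{equation}
On the other hand, because $f$ preserves congruences, and by~\eqref{eq:zeta}, \eqref{eq:cyclo},
and~\eqref{eq:ak},
\[ \delta_i \;\big|\; \delta_{m-1}=(\zeta-1)a_{m-1} \;\big|\; pa_n. \]
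The modulus in~\eqref{eq:frob} is thus a multiple of $\delta_ia_n$, and so
\[ a_n^{d^i}=\delta_i(1+a_nh) \quad\text{for some } h\in\calO_K. \]
The factor $1+a_nh$ is coprime to $a_n$ and divides a power of $a_n$, so it is a unit.
This proves the first assertion. For $i=m-1$, it reads $(\zeta-1)a_{m-1}\sim a_n^{d^{m-1}}$,
and the second assertion follows from~\eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Proposition~\ref{prop:diff} and~\eqref{eq:cyclo} give $\la a_n\ra^{p^r(p-1)N_{m,n}}=\la p\ra$.
Now apply~\eqref{eq:ak}.
\end{proof}

\begin{remark}
\label{rem:credit}
Statement~\eqref{eq:ak} is due to Goksel \cite[Theorem~1.3(a) and Lemma~2.4]{Gok19}.
In the proof of Proposition~\ref{prop:factors}, Case~1 is close to \cite[Lemma~2.2]{BG2},
which treats $i=m-1$. The units of Case~2 go back to Benedetto's product identity \cite{Ben01},
and the same telescoping is used in \cite{BEK19} and \cite[Lemma~3.1]{Gok19}.
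The congruences of Case~3 occur in \cite[Lemma~4.1]{BG1}, where they serve to show that the prime
factors of $B_{i,k}$ divide $d$. For $i=0$, Sano \cite[Section~4.1]{Sano} similarly proves that $a_k$
is a unit by showing that it divides a unit coming from the cycle.
Finally, for prime $d$, Goksel \cite[Lemma~2.1 and proof of Theorem~1.3]{Gok19} combines the
expansion behind~\eqref{eq:frob} with a coprimality argument, after substituting it into
$\sum_{s=0}^{d-1}a_{m+n-1}^s a_{m-1}^{d-1-s}=0$. Using the divisibility $\delta_i\mid pa_n$ instead
lets us treat all prime powers $d$ and all $1\leq i<m$ at once.
\end{remark}

\section{$G_{d,j,\ell}^{\zeta}(c_0)$ when $j\neq m$}
\label{sec:values}
We now combine the two propositions of Section~\ref{sec:global} to evaluate the M\"obius products.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:roots}, the notation and results of Section~\ref{sec:global} apply to $c_0$.
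Let $i=0$ or $i=j-1$; in either case $i\neq m-1$. By Proposition~\ref{prop:factors}, no factor of
$P_{i,\ell}$ vanishes at $c_0$, and by the same proposition and~\eqref{eq:mobius},
\[ P_{i,\ell}(c_0)\sim\prod_{k\,:\; n|k,\; k|\ell}B_{i,n}^{\mu(\ell/k)}
=\begin{cases}
B_{i,n} & \text{ if } \ell=n,\\
1 & \text{ if } \ell\neq n.
\end{cases} \]
In view of~\eqref{eq:GP}, this proves part~(a). For $\ell=n$, since $B_{0,n}=a_n$, it combines
with~\eqref{eq:GP} and~\eqref{eq:ak} to give
\begin{equation}
\label{eq:value}
G_{d,j,n}^{\zeta}(c_0)\sim B_{j-1,n}/a_{j-1},
\end{equation}
whether or not $n$ divides $j-1$.

\medskip

\textbf{Case 1}: $j>m$. Here $B_{j-1,n}=(1-\zeta)a_{j-1}$, so~\eqref{eq:value} is part~(c).

\medskip

\textbf{Case 2}: $j<m$, and $d$ is a prime power. Since $j\geq 2$, we have
$N_{m,n}\geq d^j-1>d^{j-1}$. By Proposition~\ref{prop:diff}, therefore,
\[ B_{j-1,n}=\delta_{j-1}+(1-\zeta)a_{j-1}=a_n^{d^{j-1}}(u+a_nh) \]
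for some unit $u$ and some $h\in\calO_K$. Moreover, $B_{j-1,n}$ divides
$f(a_{j+n-1})-f(\zeta a_{j-1})=\delta_j$, and $\delta_j\sim a_n^{d^j}$ because $j\leq m-1$.
Thus $u+a_nh$ is coprime to $a_n$ and divides a power of $a_n$, so it is a unit.
Hence $B_{j-1,n}\sim a_n^{d^{j-1}}$, and part~(b) follows from~\eqref{eq:value} and~\eqref{eq:N}.
\end{proof}

\begin{remark}
\label{rem:credit2}
The M\"obius computation above is the one that \cite[Section~5]{BG1} performs for $j>m$,
and the factorization in Case~2 follows \cite[Proposition~4.2(b)]{BG1}.
\end{remark}

\begin{remark}
Part~(b) of Theorem~\ref{thm:main} fails for $d=6$. Take $\zeta=-1$ and $n=1$, and view the $a_i$ as
polynomials again, so that $G_{6,j,1}^{\zeta}=(a_j+a_{j-1})/c$. We have
\[ a_3+a_2\equiv c^6\big((c^5+1)^6+1\big) \pmod 2. \]
Let $\mathfrak{P}$ be a prime above $2$ in the ring of all algebraic integers. In its residue field
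$\overline{\mathbb{F}}_2$, choose $\gamma$ such that $\gamma^5$ is a primitive cube root of unity.
Then $a_3(\gamma)=a_2(\gamma)$, and hence $a_4(\gamma)=a_3(\gamma)$. As $\gamma\neq 0$, it is a common
root of the reductions of $G_{6,3,1}^{\zeta}$ and $G_{6,4,1}^{\zeta}$. The latter polynomial is monic,
so one of its roots $c_0$ reduces to $\gamma$. Then $\mathfrak{P}$ contains $G_{6,3,1}^{\zeta}(c_0)$
but not $a_1(c_0)=c_0$, so $\la G_{6,3,1}^{\zeta}(c_0)\ra$ is not a power of $\la a_1(c_0)\ra$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ben01}
R.~L. Benedetto, \emph{An elementary product identity in polynomial dynamics},
Amer. Math. Monthly \textbf{108} (2001), 860--864.

\bibitem{BG1}
R.~L. Benedetto and V.~Goksel, \emph{Misiurewicz polynomials and dynamical units, Part I},
Int. J. Number Theory \textbf{19} (2023). Numbering as in arXiv:2201.07868.

\bibitem{BG2}
R.~L. Benedetto and V.~Goksel, \emph{Misiurewicz polynomials and dynamical units, Part II},
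Res. Number Theory \textbf{10} (2024). Numbering as in arXiv:2203.14431.

\bibitem{BG3}
R.~L. Benedetto and V.~Goksel, \emph{The non-unit conjecture for Misiurewicz parameters},
Acta Arith. \textbf{224} (2026), 117--139.

\bibitem{BEK19}
X.~Buff, A.~L. Epstein, and S.~Koch, \emph{Rational maps with a preperiodic critical point},
arXiv:1806.11221.

\bibitem{Epstein12}
A.~L. Epstein, \emph{Integrality and rigidity for postcritically finite polynomials},
with an appendix by A.~L. Epstein and B.~Poonen, Bull. Lond. Math. Soc. \textbf{44} (2012), 39--46.

\bibitem{Gok19}
V.~Goksel, \emph{On the orbit of a post-critically finite polynomial of the form $x^d+c$},
Funct. Approx. Comment. Math. \textbf{62} (2020). Numbering as in arXiv:1806.01208.

\bibitem{Gok20}
V.~Goksel, \emph{A note on Misiurewicz polynomials},
J. Th\'eor. Nombres Bordeaux \textbf{32} (2020). arXiv:1908.07361.

\bibitem{HT15}
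B.~Hutz and A.~Towsley, \emph{Misiurewicz points for polynomial maps and transversality},
New York J. Math. \textbf{21} (2015), 297--319.

\bibitem{Sano}
K.~Sano, \emph{Postcritically finite unicritical polynomials over CM fields},
preprint, 2026. arXiv:2611.16354.

\end{thebibliography}

\end{document}
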